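\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tor}{\mathbb{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Torsion functions and deformations of flags]
{Torsion functions of mapping tori and infinitesimal deformations of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitayama and Terashima expressed the adjoint $PGL_n(\C)$-torsion of a mapping
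torus through the Jacobian of a cluster transformation. We derive their
formulas from one short exact sequence of modules over the fundamental group,
without differentiating on the character variety. The argument also covers the
holonomy representation, where the identification of tangent spaces in the
original proof fails. We show by an example that one hypothesis of the original
statement needs a correction, and we supply it.
\end{abstract}

\maketitle

\section{Introduction}

J.~Porti \cite{P} turned the adjoint Reidemeister torsion of a $3$-manifold with
toroidal boundary into a function of $PGL_2(\C)$-characters. T.~Kitayama and
Y.~Terashima \cite{KT} extended this function to $PGL_n(\C)$ and computed it for
the mapping torus of a mapping class $\varphi$ in the coordinates of V.~Fock and
A.~Goncharov \cite{FG}. If $J$ is the Jacobian matrix of the cluster
transformation $\varphi^*$ at a fixed point, their formulas say that the adjoint
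twisted Alexander polynomial is $\det(tJ-1)$, and that the non-acyclic torsion
is the leading coefficient of this polynomial at $t=1$.

We give a short proof of these formulas, which are Theorems \ref{thm_A} and
\ref{thm_T} below. A point of the cluster torus is a configuration of flags
attached to the ideal vertices of the universal cover of the fiber. Moving each
flag independently gives an exact sequence
\[
0 \to \mathfrak{pgl}_n(\C) \to \{\text{variations of the flags}\}
\to \{\text{variations of the coordinates}\} \to 0 .
\]
On taking cohomology, the left term gives the twisted Alexander polynomial and
the right term gives $\det(tJ-1)$. The middle term comes from the boundary tori
and gives $1$. This is the whole proof of the first formula. It needs no tangent
space or dimension count for a character variety, no Poincar\'e duality, and no
vanishing of homology. The second formula follows by linear algebra on a mapping
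cone.

Two points in \cite{KT} need correction. First, the proof there identifies the
tangent space of the cluster torus with the twisted first cohomology of the
fiber \cite[Lemma 4.1]{KT}. The map in question is not an isomorphism at the
holonomy representation (Example \ref{ex_hol}), and our proof does not need it
to be one. Second, \cite[Theorems 4.2 and 4.3]{KT} match a representation with a
fixed point by comparing characters on the fiber only. Read literally, both
theorems are false (Example \ref{ex_counter}). We compare characters on the
mapping torus instead. The two conditions agree when the restriction to the
fiber is irreducible with trivial centralizer (Proposition \ref{prop_good}), so
in that case we obtain the theorems exactly as stated in \cite{KT}.

Several related results and ideas should be mentioned. The torsion of a fibered
manifold is expressed through its monodromy by Milnor \cite{M}, and by Dubois
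\cite{D} in the non-acyclic case. The passage to the limit $t\to1$ is due to
Yamaguchi \cite{Ya} for knots and $n=2$. Our Section 3 is a condensed form of
these arguments and of \cite[Section 3]{KT}. For irreducible
$SL_2(\C)$-representations, Yoon \cite{Yo} and Dunfield, Garoufalidis and Yoon
\cite{DGY} prove a Jacobian formula in Ptolemy coordinates by way of the
character variety. Siejakowski \cite{S} interprets the infinitesimal gluing
equations cohomologically. Ming and Wu \cite{MW} prove the $1$-loop conjecture
by evaluating infinitesimal M\"obius transformations at ideal vertices, and the
first map of our sequence is the analogue of their evaluation map for flags.
Ishibashi and Mizuno \cite{IM} define the torsion for all semisimple groups.

In Section 2 we describe the cluster variables by flags and attach a
representation to each fixed point. Section 3 expresses the two torsions through
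the monodromy. Section 4 contains the proof of the main theorems, the comparison
of hypotheses, and examples.

\section{Configurations of flags and cluster algebras}

\subsection{Mapping tori}

Let $n\geq2$, $G=PGL_n(\C)$ and $\g=\mathfrak{pgl}_n(\C)$, and let $\B$ be the
variety of complete flags in $\C^n$. The \emph{character} $\chi_\rho$ of a
representation $\rho$ of a finitely generated group $\Gamma$ is its image in
$\Hom(\Gamma,G)/\!/G$.

Let $S$ be a compact connected oriented surface with $\chi(S)<0$ and boundary
circles $\gamma_1,\dots,\gamma_m$, $m\ge1$. Let $\varphi$ be an orientation
preserving homeomorphism of $S$ which is the identity on $\partial S$. Put
\[
M=S\times[0,1]/(x,1)\sim(\varphi(x),0),\qquad \pi=\pi_1S,\qquad \Pi=\pi_1M,
\]
and write $\partial_iM=\gamma_i\times S^1$. Choose a lift $\tilde\varphi$ to the
universal cover $\widetilde S$, and let $\mu\in\Pi$ be the deck transformation
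$(x,s)\mapsto(\tilde\varphi(x),s-1)$ of $\widetilde S\times\R$. Then
$\Pi=\pi\rtimes\langle\mu\rangle$. Define $\psi\colon\Pi\to\langle t\rangle$ by
$\psi(\pi)=1$ and $\psi(\mu)=t$.

The group $\Pi$ acts on the set $V$ of components of $\partial\widetilde S$,
with $\mu$ acting as $\tilde\varphi$. Choose $v_i\in V$ above $\gamma_i$. Then
$V$ is the disjoint union of the orbits $\pi v_i=\Pi v_i$. The stabilizer of
$v_i$ in $\pi$ is infinite cyclic, and we denote its generator also by
$\gamma_i$. The stabilizer in $\Pi$ is
$\pi_1\partial_iM=\langle\gamma_i,\mu_i\rangle\cong\Z^2$, where
$\mu_i\in\mu\pi$.

\subsection{Cluster variables}

Fix an ideal triangulation $\T$ of $S$. As in \cite{KT}, triangulations have no
self-folded triangles. The lift $\widetilde\T$ has vertex set $V$ and is dual to
a tree. The cluster variables are indexed by a set $I$ consisting of $n-1$
points on each edge and $(n-1)(n-2)/2$ points inside each triangle of $\T$. The
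group $\pi$ acts freely on the preimage $\tilde I\subset\widetilde S$ of $I$. We
regard the cluster torus $\X=(\C^*)^I$ as the set of $\pi$-invariant functions
$\tilde I\to\C^*$.

A \emph{configuration} is a map $F\colon V\to\B$. It is \emph{generic} if the
flags $A,B,C$ at the vertices of each triangle satisfy $A^a+B^b+C^c=\C^n$
whenever $a,b,c\ge0$ and $a+b+c=n$. Here superscripts denote dimensions. For
generic $F$ and $j\in\tilde I$, Fock and Goncharov define a $G$-invariant
coordinate $Y_j(F)\in\C^*$. It is a triple ratio of the three flags of the
triangle containing $j$, or a cross ratio of the four flags around the edge
containing $j$. The rule depends only on the oriented triangulation, so
\begin{equation}\label{eq_nat}
Y_j(F\circ\gamma)=Y_{\gamma j}(F)\qquad(\gamma\in\pi).
\end{equation}
We quote the two facts on which the definition of the cluster transformation
rests.

\begin{thm}[{\cite[Sections 9 and 10]{FG}}]\label{thm_FG}\leavevmode
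\begin{itemize}
\item[(a)] Let $P$ be a polygon made of finitely many triangles of
$\widetilde\T$, and let $I_P$ be the set of points of $\tilde I$ in its
interior. The map $(Y_j)_{j\in I_P}$ makes the variety of generic configurations
on the vertices of $P$ a trivial principal $G$-bundle over $(\C^*)^{I_P}$.
\item[(b)] A flip $\T\to\T'$ changes the coordinates by an explicit sequence of
cluster mutations. If a $\pi$-equivariant configuration is generic for $\T$ and
none of the variables mutated along the way equals $-1$, then it is generic for
$\T'$.
\end{itemize}
\end{thm}

For one triangle, (a) is the classification of generic triples of flags by
triple ratios. Each further triangle is glued along an edge, and the stabilizer
of the two flags on that edge acts simply transitively on the values of the
$n-1$ cross ratios. In (b), each mutation is a Pl\"ucker relation, which
expresses a new determinant as $1+y_k$ times a Laurent monomial in earlier ones.

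Exhaust $\widetilde\T$ by polygons $P_1\subset P_2\subset\cdots$. By (a), each
$y\in\X$ is the coordinate vector of a generic configuration $F_y$, which is
unique up to $G$ and has trivial stabilizer in $G$. We normalize $F_y$ by a
section of the bundle for $P_1$, so that each flag $F_y(v)$ is a regular function
of $y$. By \eqref{eq_nat} there is a unique representation
$\sigma_y\colon\pi\to G$, also regular in $y$, such that
\[
F_y\circ\gamma=\sigma_y(\gamma)F_y\qquad(\gamma\in\pi).
\]
The pair $(\sigma_y,F_y)$ is the framed representation associated with $y$ in
\cite{FG,KT}.

\subsection{The action of the mapping class}

The configuration $F_y\circ\mu$ is equivariant for
$\gamma\mapsto\sigma_y(\mu\gamma\mu^{-1})$. Hence it is generic for $y$ in a
Zariski open set $U\subset\X$, and we obtain a regular map
\[
\varphi^*\colon U\to\X,\qquad\varphi^*(y)=Y(F_y\circ\mu).
\]
These are the coordinates of $F_y$ for $\varphi(\T)$, relabeled by $\varphi$. By
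Theorem \ref{thm_FG}(b), $\varphi^*$ is therefore the cluster transformation of
\cite[Section 2.3]{KT}. Moreover, $U$ contains every point at which its
mutations can be carried out one after another. In particular $U$ contains
$\R_{>0}^I$ and is dense. For $y\in U$ there is a unique $g(y)\in G$ with
\begin{equation}\label{eq_g}
F_y\circ\mu=g(y)F_{\varphi^*(y)}.
\end{equation}

\begin{defn}
A \emph{fixed point} is a point $y\in U$ with $\varphi^*(y)=y$. For such $y$,
every $F_y\circ a$ with $a\in\Pi$ is a $G$-translate of $F_y$. We define the
representation $\rho_y\colon\Pi\to G$ extending $\sigma_y$ by
\[
F_y\circ a=\rho_y(a)F_y\qquad(a\in\Pi).
\]
\end{defn}

Conversely, if $\rho\colon\Pi\to G$ has an equivariant generic configuration
$F$, then $y=Y(F)$ is a fixed point and $\rho$ is conjugate to $\rho_y$.

\section{Torsion functions}

\subsection{Definitions}

Consider a finite chain complex over a field, with bases $c_k$ of the chains and
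$h_k$ of the homology. Choose bases $b_k$ of the boundaries in degree $k$. The
torsion is $\prod_k[b_k\,h_k\,b_{k-1}/c_k]^{(-1)^{k+1}}$, where $h_k$ and
$b_{k-1}$ are lifted to $k$-chains and the bracket is the determinant of the
change of basis. For twisted cellular chains it is a simple homotopy invariant.

Let $\rho\colon\Pi\to G$ be a representation, and let $\Pi$ act on $\g$ by
$\Ad\circ\rho$. The \emph{twisted Alexander polynomial} $\tau_\rho(t)$ is the
torsion of $M$ with coefficients in $\g\otimes\C(t)$, twisted by
$\psi\otimes\Ad\circ\rho$. It is defined up to $\pm t^k$, and $\doteq$ denotes
equality up to such a factor.

Put $L_i=\g^{\pi_1\partial_iM}$ and $L=\bigoplus_iL_i$. Define
$\psi_k\colon L\to H_k(M;\g)$ for $k=1,2$ by
\[
\psi_1(w)=[\gamma_i\otimes w],\qquad\psi_2(w)=[\partial_iM\otimes w]
\qquad(w\in L_i).
\]
Following \cite{KT}, we call $\rho$ \emph{$(\gamma_1,\dots,\gamma_m)$-regular}
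if $H_0(M;\g)=0$, each $L_i$ has dimension $n-1$, and $\psi_1$ is surjective.
The \emph{non-acyclic torsion} $\Tor_\rho\in\C^*/\pm1$ is the torsion of $M$
with coefficients in $\g$, where the homology is based by the images of one
basis of $L$ under $\psi_1$ and $\psi_2$. In the case we need, the proof below
shows that these images are bases.

\subsection{Torsion and monodromy}

For a $\Pi$-module $E$, the group $\Pi$ acts on $H^k(\pi;E)$, and $\pi$ acts
trivially. For a finite dimensional vector space $H$ with an action of
$\Pi/\pi$, write
\[
\Delta(H)=\det(t\mu^{-1}-1\mid H).
\]
This is multiplicative in exact sequences. Set
\[
\Delta_\rho(t)=\frac{\Delta(H^1(\pi;\g))}{\Delta(H^0(\pi;\g))}.
\]

\begin{prop}\label{prop_mono}\leavevmode
\begin{itemize}
\item[(a)] We have $\tau_\rho(t)\doteq\Delta_\rho(t)$, and $\Delta_\rho$ depends
only on $\chi_\rho$.
\item[(b)] If $\rho$ is $(\gamma_1,\dots,\gamma_m)$-regular and $H_0(S;\g)=0$,
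then
\[
\Tor_\rho=\pm\lim_{t\to1}\frac{\Delta_\rho(t)}{(t-1)^{m(n-1)}}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Replace $S$ by a graph and $\varphi$ by a cellular map. This preserves the
simple homotopy type of $M$, since the Whitehead group of $\Pi$ vanishes
\cite{W}. Let $\partial\colon C_1\to C_0$ be the chain complex of the graph with
coefficients in $\g$, and let $f$ be the chain map
$c\otimes w\mapsto\tilde\varphi(c)\otimes\mu w$. After extending scalars to
$\C(t)$, the twisted chain complex of the mapping torus is the cone
\begin{gather*}
C_1\xrightarrow{d_2}C_1\oplus C_0\xrightarrow{d_1}C_0,\\
d_2x=((tf-1)x,-\partial x),\qquad d_1(x,z)=\partial x+(tf-1)z.
\end{gather*}
For coefficients in $\g$ we put $t=1$. Each $C_k$ occurs in two consecutive
degrees, so we may use any basis $c_k$ of $C_k$.

(a) The map $tf-1$ is invertible over $\C(t)$. Taking $b_1=d_2c_1$ and
$b_0=d_1(0,c_0)$ gives
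\[
\tau_\rho(t)\doteq\frac{\det(tf-1\mid C_1)}{\det(tf-1\mid C_0)}
=\frac{\det(tf-1\mid H_1(S;\g))}{\det(tf-1\mid H_0(S;\g))}=\Delta_\rho(t).
\]
The last equality holds because the Killing form makes $H^k(\pi;\g)$ the dual of
$H_k(S;\g)$, and $\mu^{-1}$ the transpose of $f$. The coefficients of
$\det(tf-1\mid C_k)$ are conjugation invariant regular functions of $\rho$, so
they depend only on $\chi_\rho$.

(b) Now $\partial$ is surjective. Put $H=\Ker\partial=H_1(S;\g)$ and
$Q=(f-1)H$. The cone gives the Wang isomorphisms
\[
H_2(M;\g)=\Ker(f-1\mid H),\qquad H_1(M;\g)=H/Q.
\]
The map $H_1(\partial S;\g)\to H$ is injective, because
$H_2(S,\partial S;\g)\cong H^0(S;\g)=0$. Thus $w\mapsto[\gamma_i\otimes w]$
embeds $L$ in $H$. By naturality of the Wang isomorphisms for
$\partial M\subset M$, the map $\psi_2$ is, up to sign, the inclusion
$L\subset\Ker(f-1\mid H)$, and $\psi_1$ is the projection $L\to H/Q$. Regularity
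gives $L+Q=H$, while $\dim\Ker(f-1\mid H)+\dim Q=\dim H$. Hence
\[
L=\Ker(f-1\mid H),\qquad H=L\oplus Q.
\]
In particular $\psi_1$ and $\psi_2$ are isomorphisms, and
\[
\Delta_\rho(t)=(t-1)^{m(n-1)}\det(tf-1\mid Q).
\]

It remains to show that $\Tor_\rho=\pm\det(f-1\mid Q)$. Choose bases $\ell$ of
$L$ and $q$ of $Q$, and a lift $\hat c\subset C_1$ of $c_0$. Take
$c_1=(\ell,q,\hat c)$, $b_1=(d_2q,d_2\hat c)$ and $b_0=d_1(\hat c,0)=c_0$. The
determinants in degrees $0$ and $2$ are $\pm1$. In degree $1$ the new basis is
\[
((f-1)q,0),\quad((f-1)\hat c,-c_0),\quad(\ell,0),\quad(\hat c,0),
\]
and its determinant is $\pm\det(f-1\mid Q)$.
\end{proof}

\section{Main theorems}

\subsection{Proof}

Let $y$ be a fixed point, and let $J$ be the Jacobian matrix of $\varphi^*$ at
$y$. Let $\Pi$ act on $\g$ through $\rho_y$. The space of infinitesimal
deformations of $F_y$, with no equivariance imposed, is
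\[
W=\prod_{v\in V}T_{F_y(v)}\B.
\]
It is a $\Pi$-module by $(a\xi)(av)=\rho_y(a)_*\xi(v)$. In other words, if $\xi$
is the velocity of a curve $F_s$ of configurations, then $a\xi$ is the velocity
of $\rho_y(a)F_s\circ a^{-1}$. The infinitesimal action of $G$ on $\B$ is a
$\Pi$-linear map $\g\to W$. Each $Y_j$ involves at most four flags, so the
differential $dY\colon W\to\C^{\tilde I}$ is defined. By \eqref{eq_nat} and the
$G$-invariance of $Y$, it is $\pi$-linear for the permutation action on
$\C^{\tilde I}$.

\begin{lem}\label{lem_key}
The sequence
\begin{equation}\label{eq_ses}
0\to\g\to W\xrightarrow{dY}\C^{\tilde I}\to0
\end{equation}
is exact. For the resulting action of $\Pi$ on $\C^{\tilde I}\cong W/\g$, the
element $\mu^{-1}$ acts on $H^0(\pi;\C^{\tilde I})=\C^I=T_y\X$ by $J$.
\end{lem}

\begin{proof}
By Theorem \ref{thm_FG}(a), the analogous sequence for each polygon $P_k$ is
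exact. In particular $\g\to W$ is injective. If $dY(\xi)=0$, then on each $P_k$
the vector $\xi$ comes from a unique element of $\g$. Restricting to $P_1$ shows
that this element does not depend on $k$. A solution of $dY(\xi)=\eta$ on $P_k$
extends to $P_{k+1}$: take any solution on $P_{k+1}$ and correct it by an
element of $\g$. This proves exactness.

Let $\eta\in T_y\X$ be the velocity of a curve $y_s$. The velocity $\xi$ of
$F_{y_s}$ is a lift of $\eta$. Then $\mu^{-1}\xi$ is the velocity of
$\rho_y(\mu)^{-1}F_{y_s}\circ\mu$, and this configuration has coordinates
$\varphi^*(y_s)$. So $dY(\mu^{-1}\xi)=J\eta$.
\end{proof}

\begin{thm}\label{thm_A}
Let $y$ be a fixed point of $\varphi^*$, and let
$\rho\colon\pi_1M\to PGL_n(\C)$ be a representation with
$\chi_\rho=\chi_{\rho_y}$. Then
\[
\tau_\rho(t)\doteq\Delta_\rho(t)=\det(tJ-1).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop_mono}(a) we may assume $\rho=\rho_y$, and only the
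second equality needs proof. We use Shapiro's lemma \cite[III.6.2]{B}: if a
$\pi$-module is a product $\prod_xE_x$ whose factors are permuted transitively,
then restriction and projection identify its cohomology with
$H^*(\pi_x;E_x)$, where $\pi_x$ is the stabilizer of $x$.

Since $\pi$ acts freely on $\tilde I$, we get $H^1(\pi;\C^{\tilde I})=0$. So
\eqref{eq_ses} gives an exact sequence of $\Pi/\pi$-modules
\begin{equation}\label{eq_les}
0\to H^0(\pi;\g)\to H^0(\pi;W)\to T_y\X\xrightarrow{\delta}
H^1(\pi;\g)\to H^1(\pi;W)\to0.
\end{equation}

Next, $W$ is the direct sum of the $\Pi$-modules
$W_i=\prod_{v\in\pi v_i}T_{F_y(v)}\B$. With $N_i=T_{F_y(v_i)}\B$, Shapiro's
lemma gives $H^k(\pi;W_i)=H^k(\langle\gamma_i\rangle;N_i)$. That is, there is an
exact sequence
\begin{equation}\label{eq_cusp}
0\to H^0(\pi;W_i)\to N_i\xrightarrow{\gamma_i-1}N_i\to H^1(\pi;W_i)\to0.
\end{equation}
Its maps commute with $\mu_i$, because $\mu_i$ fixes $v_i$ and commutes with
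$\gamma_i$. On the two outer terms $\mu_i$ acts as $\mu$, because
$\mu_i\in\mu\pi$. The characteristic polynomials of $\mu_i^{-1}$ on the two
copies of $N_i$ cancel, so $\Delta(H^0(\pi;W))=\Delta(H^1(\pi;W))$. Therefore
\eqref{eq_les} and Lemma \ref{lem_key} give
\[
\Delta_\rho(t)=\Delta(T_y\X)=\det(tJ-1).\qedhere
\]
\end{proof}

\begin{thm}\label{thm_T}
In Theorem \ref{thm_A}, suppose also that $\rho$ is
$(\gamma_1,\dots,\gamma_m)$-regular and that $H_0(S;\g)=0$, where $\g$ is
twisted by $\Ad\circ\rho$. Then
\[
\Tor_\rho=\pm\lim_{t\to1}\frac{\det(tJ-1)}{(t-1)^{m(n-1)}}.
\]
\end{thm}

\begin{proof}
Combine Theorem \ref{thm_A} with Proposition \ref{prop_mono}(b).
\end{proof}

\subsection{The hypothesis on characters}

In place of $\chi_\rho=\chi_{\rho_y}$, the statements in \cite{KT} assume that
$H_0(S;\g)=0$ and $\chi_{\rho|_\pi}=\chi_{\sigma_y}$. These conditions need not
determine $\rho(\mu)$, on which the torsion depends. The next proposition, which
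is not used above, shows that they suffice under the usual smoothness condition
on $\rho|_\pi$. It allows the widest meaning of ``fixed point'' for a rational
map, so we do not assume $y\in U$.

\begin{prop}\label{prop_good}
Suppose that the rational map $\varphi^*$ is regular at $y\in\X$ and fixes $y$.
Let $\rho\colon\Pi\to G$ be a representation such that $\rho|_\pi$ is
irreducible, has trivial centralizer in $G$, and satisfies
$\chi_{\rho|_\pi}=\chi_{\sigma_y}$. Then $y\in U$ and $\rho$ is conjugate to
$\rho_y$.
\end{prop}

\begin{proof}
An irreducible representation is a stable point for the conjugation action
\cite[Section 1]{JM}, so its character determines its conjugacy class. We may
thus assume $\rho|_\pi=\sigma_y$. For $x\in U$ and $\gamma\in\pi$, equation
\eqref{eq_g} gives
\[
\sigma_x(\mu\gamma\mu^{-1})\,g(x)=g(x)\,\sigma_{\varphi^*(x)}(\gamma).
\]
Let $x\to y$ along a sequence in $U$ for which $g(x)$ converges in the
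projective space of $n\times n$ matrices, say to $[A]$. In the limit we get
$\sigma_y(\mu\gamma\mu^{-1})[A]=[A]\sigma_y(\gamma)$. So $\Ker A$ is invariant
under $\sigma_y$, and $A$ is invertible. The limit of \eqref{eq_g} is now
$F_y\circ\mu=[A]F_y$, whence $y\in U$. Finally, $\rho(\mu)^{-1}\rho_y(\mu)$
centralizes $\sigma_y(\pi)$ and so equals $1$.
\end{proof}

\subsection{Examples}

\begin{ex}[The holonomy representation]\label{ex_hol}
Let $\varphi$ be pseudo-Anosov. Identify $\C^n$ with the dual of the space of
binary forms of degree $n-1$, and let $\rho\colon\Pi\to PGL_2(\C)\to G$ be
induced by the holonomy of the complete hyperbolic structure. The stabilizer of
$v\in V$ has a unique fixed point $p(v)\in\C P^1$, and $p$ is injective. Let
$F(v)^a$ be the annihilator of the forms vanishing to order at least $a$ at
$p(v)$. This configuration is $\rho$-equivariant. It is generic, because a
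nonzero form of degree $n-1$ cannot have $n$ zeros. So $\rho$ is conjugate to
$\rho_y$ for $y=Y(F)$, and Theorem \ref{thm_A} applies.

Differentiating $F_{y_s}\circ\gamma=\sigma_{y_s}(\gamma)F_{y_s}$ shows that the
map $\delta$ in \eqref{eq_les} is, up to sign, the map asserted to be an
isomorphism in \cite[Lemma 4.1]{KT}. Here $H^0(\pi;\g)=0$, since $\rho|_\pi$ is
irreducible. But $\gamma_i$ acts unipotently on $N_i$, so \eqref{eq_les} and
\eqref{eq_cusp} give $\Ker\delta=H^0(\pi;W)\neq0$. The formula survives because
the kernel and the cokernel of $\delta$ contribute the same factor.
\end{ex}

\begin{ex}[Characters of the fiber do not suffice]\label{ex_counter}
Let $n=2$, and let $S$ be the one-holed torus, with $\pi=\langle a,b\rangle$ and
$\gamma_1=[a,b]$. Let $\varphi$ act trivially on $H_1(S;\Z/2)$; it may be the
identity, or it may be pseudo-Anosov. Choose $\tilde\varphi$ so that
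$\mu=\mu_1$. Define $\sigma\colon\pi\to G$ by $\sigma(a)z=-z$ and
$\sigma(b)z=1/z$ for $z\in\C P^1=\B$. Its image $K\cong H_1(S;\Z/2)$ is a Klein
four-group, and $\g$ is the sum of the three nontrivial characters of $K$. Thus
$H_0(S;\g)=0$. For each $k\in K$, the representation $\sigma$ extends to a
representation $\rho^k$ of $\Pi$ with $\rho^k(\mu)=k$.

Let $F(\gamma v_1)$ be the image of $2\in\C P^1$ under $\sigma(\gamma)$. This
configuration is well defined and $\rho^1$-equivariant. It is generic, since $K$
acts freely on the orbit of $2$ and every edge of $\T$ closes up to a curve
which is nonzero in the mod $2$ homology of the torus. So $y=Y(F)$ is a fixed
point, $\rho^1$ is conjugate to $\rho_y$, and
$\chi_{\rho^k|_\pi}=\chi_{\sigma_y}$ for all $k$.

The injection $\g=H_1(\partial S;\g)\to H_1(S;\g)$ is an isomorphism, as both
spaces have dimension $3$. For $\rho^k$ it identifies $f$ with $\Ad k$. Taking
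$k=1$ in Theorem \ref{thm_A} gives $\det(tJ-1)=(t-1)^3$. For $k\neq1$ the
eigenvalues of $\Ad k$ are $1,-1,-1$. Then $L$ is the fixed line of $\Ad k$ and
maps onto $H_1(M;\g)$, so $\rho^k$ is $\gamma_1$-regular. Proposition
\ref{prop_mono} gives
\[
\tau_{\rho^k}(t)\doteq(t-1)(t+1)^2,\qquad\Tor_{\rho^k}=\pm4.
\]
The representation $\rho^k$ satisfies all the hypotheses of
\cite[Theorems 4.2 and 4.3]{KT}, whose formulas would give $(t-1)^3$ and $0$.
\end{ex}

\begin{thebibliography}{DGY}

\bibitem[B]{B} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem[D]{D} J.~Dubois, \emph{Non abelian twisted Reidemeister torsion for
fibered knots}, Canad. Math. Bull. \textbf{49} (2006), 55--71.

\bibitem[DGY]{DGY} N.~M.~Dunfield, S.~Garoufalidis and S.~Yoon, \emph{1-loop
equals torsion for fibered 3-manifolds}, arXiv:2304.00469.

\bibitem[FG]{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems
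and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{103} (2006), 1--211.

\bibitem[IM]{IM} T.~Ishibashi and Y.~Mizuno, \emph{Adjoint Reidemeister torsion
of 3-manifolds with torus boundary for semisimple algebraic groups},
arXiv:2603.00816.

\bibitem[JM]{JM} D.~Johnson and J.~J.~Millson, \emph{Deformation spaces
associated to compact hyperbolic manifolds}, Discrete groups in geometry and
analysis, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem[KT]{KT} T.~Kitayama and Y.~Terashima, \emph{Torsion functions on moduli
spaces in view of the cluster algebra}, Geom. Dedicata \textbf{175} (2015),
125--143. Statements and numbering refer to arXiv:1310.3068.

\bibitem[M]{M} J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the
Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[MW]{MW} S.~Ming and B.~Wu, \emph{Adjoint Reidemeister torsion from
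hyperbolic gluing equations}, arXiv:2609.29299.

\bibitem[P]{P} J.~Porti, \emph{Torsion de Reidemeister pour les vari\'et\'es
hyperboliques}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~612.

\bibitem[S]{S} R.~Siejakowski, \emph{Infinitesimal gluing equations and the
adjoint hyperbolic Reidemeister torsion}, arXiv:1710.02109.

\bibitem[W]{W} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free
products}, Ann. of Math. (2) \textbf{108} (1978), 135--256.

\bibitem[Ya]{Ya} Y.~Yamaguchi, \emph{A relationship between the non-acyclic
Reidemeister torsion and a zero of the acyclic Reidemeister torsion}, Ann. Inst.
Fourier \textbf{58} (2008), 337--362.

\bibitem[Yo]{Yo} S.~Yoon, \emph{The twisted 1-loop invariant and the Jacobian of
Ptolemy coordinates}, arXiv:2110.11003.

\end{thebibliography}

\end{document}
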